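\documentclass[11pt,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Propagating Scalar--Electromagnetic Source of the Deformed Black Hole:\\
From a Single Action to Linear Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deformed black hole of Khosravipoor and Farhoudi, with mass $M$ and deformation scale $q$, has recently been given a source made of a magnetic field and a scalar field. That scalar has no kinetic term, the action contains $q$, and the solution is unstable for $q/M>1500/1321\simeq1.14$. We show that the same metric is an exact solution of a ghost-free theory with a propagating, conformally coupled scalar and a linear Maxwell field. The couplings are rational functions, and all fields travel on the light cone of the metric. With five scalars and five Maxwell fields, one action contains any prescribed compact part of the two-parameter family, so that both $M$ and $q$ are integration constants. For vanishing cosmological constant, we prove that these black holes have no growing mode in any multipole or parity. A single action covers $1/25\le q/M\le48/31\simeq1.55$, and smaller ratios are covered by lowering one constant. The stable range thus includes the whole $2\sigma$ shadow window of Sagittarius~A*. We also verify the first law in terms of the conserved magnetic charges.
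\end{abstract}

\maketitle

\section{Introduction}

Horizon-scale images of Sagittarius~A* have made deformations of the Schwarzschild metric testable \cite{EHT,Vagnozzi}. A metric alone, however, does not determine how waves propagate on it, or whether it survives a small disturbance. For this one needs an action. When $g_{tt}g_{rr}=-1$, the usual choice is nonlinear electrodynamics (NED) \cite{Bronnikov,FanWang}. Such sources have two known weaknesses. They develop an angular gradient instability where the energy density is not convex in the field strength \cite{MS,DFT}, and their Lagrangians often contain the parameters of the solution \cite{Bokulic}.

Recently, scalar fields coupled to a linear electromagnetic field have been used as sources of regular black holes and black bounces \cite{Cordeiro}. Junior \emph{et al.}~\cite{Junior} applied this idea to the deformed black hole of Ref.~\cite{KF}, and obtained the shadow bound $q/M<1.48$ at $2\sigma$. This is the work closest to ours. Its field equations force the kinetic term of the scalar to vanish, and its potential depends on $q$. As we explain in Sec.~\ref{sec:geo}, the model is equivalent to an NED and is unstable in part of the allowed window.

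Another route is to couple the scalar to the curvature. Conformally coupled scalars with a profile proportional to $1/(r+\text{const})$ appear in several exact solutions \cite{BBMB,MTZ,Charmousis}, although the oldest of them is unstable \cite{BK}. Scalar--tensor theories have also been reconstructed from a given metric \cite{BBI,Ernazarov} (see also \cite{ConfRec}). Without a gauge field, such a reconstruction generally holds only piecewise in the radius \cite{BBI}.

In this work we combine the two couplings and obtain three results. First, the deformed metric has an exact source with a propagating scalar, which reduces to the linear model of Ref.~\cite{Junior} in a limit. Second, $M$ and $q$ can both be removed from the action. Third, the solutions are mode stable for $q/M\le48/31$, beyond the threshold of the NED source. The second result uses gauge charges to select the direction of the scalars. It is related in spirit to the attractor mechanism \cite{FKS} and to the promotion of couplings to charges \cite{HT}, but it needs no Lagrange multipliers or three-form fields. The third result uses the canonical energy method \cite{Moncrief,HW,Keir,PW} and Geroch's identity for the Hawking mass \cite{Geroch,Jang}.

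The paper is organized as follows. Section~\ref{sec:geo} presents the geometry and the limitations of its known source. The new source is constructed in Sec.~\ref{sec:source}, and its stability is proved in Sec.~\ref{sec:stab}. Section~\ref{sec:thermo} treats the shadow and the first law, and Sec.~\ref{sec:concl} concludes. We use the signature $(-,+,+,+)$ and geometrized units. A prime on a radial function denotes $d/dr$.

\section{Spacetime geometry and the auxiliary-field source}\label{sec:geo}

With the parameter identification of Ref.~\cite{Junior}, the line element is
\begin{equation}\label{metric}
ds^2=-A\,dt^2+\frac{dr^2}{A}+r^2d\Omega^2,\qquad
A=1-\frac{2M}{r}+\frac{q^2(q^2+3qr+3r^2)}{3r(q+r)^3}-\frac{\Lambda r^2}{3},
\end{equation}
where $q>0$. We write $Q=q/M$ and $x=q/r$. The metric function obeys
\begin{equation}\label{rho}
(rA)'=1-r^2(\rho+\Lambda),\qquad \rho=\frac{q^2}{(q+r)^4}.
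\end{equation}
For $\Lambda=0$, the function $rA$ increases from $q/3-2M$, because $r^2\rho\le1/16$. Hence there is a horizon $r_h$ exactly when $Q<6$, and it is unique and nondegenerate. The radii $r_h=q$, $3q/2$ and $2q$ correspond to $Q=48/31$, $1500/1321$ and $162/181$, respectively.

In our normalization, the linear model of Ref.~\cite{Junior} has the potential and gauge coupling
\begin{equation}\label{old}
V=\frac{x^5}{q^2(1+x)^5},\qquad W=\frac1{(1+x)^5}.
\end{equation}
Since its scalar has no kinetic term, the scalar equation is algebraic. Solving it leaves an NED whose energy density, as a function of the magnetic field $B$, is $\rho(B)=B^2/(1+\sqrt{qB})^4$. This is one of the Fan--Wang Lagrangians \cite{FanWang}, and the nonlinear models of Ref.~\cite{Junior} reduce to it as well. On the solution $B=q/r^2$, one photon polarization has the squared angular speed
\begin{equation}\label{speed}
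\frac{B\,\rho_{BB}}{\rho_B}=\frac{2r-3q}{2(r+q)} .
\end{equation}
Moreno and Sarbach showed that there are exponentially growing modes of large multipole number whenever this quantity is negative on an interval outside the horizon \cite{MS}. (They treat the electric case, to which ours is dual.) The source is therefore unstable for $Q>1500/1321$.

One cannot simply restore the kinetic term. For the metric \eqref{metric} we have $G^t{}_t=G^r{}_r$, which excludes a radial gradient of a minimally coupled canonical scalar.

\section{Matter source}\label{sec:source}

\subsection{Field equations and ansatz}

We take scalars $\varphi_I$ and Maxwell fields $F_I$, $I=1,\dots,N$, with the action
\begin{align}\label{action}
S=\frac1{16\pi}\int d^4x\sqrt{-g}\,\Big[&f\mathcal R-2\Lambda-6\nabla\varphi_I\!\cdot\!\nabla\varphi_I
-w\,(u^2\delta_{IJ}-\varphi_I\varphi_J)\nabla\varphi_I\!\cdot\!\nabla\varphi_J\nonumber\\
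&-2V(\varphi)-W_{IJ}(\varphi)F_{I\mu\nu}F_J^{\mu\nu}\Big].
\end{align}
Here $\mathcal R$ is the Ricci scalar, $u^2=\varphi_I\varphi_I$, $f=1-u^2$, and $w\ge0$ is a constant. The $w$ term is absent for $N=1$.

Write $\varphi_I=u\,n_I$ with $n$ a unit vector. In terms of the Einstein-frame metric $fg_{\mu\nu}$, the Lagrangian is $\mathcal R-2\mathcal G(\nabla\varphi,\nabla\varphi)-2(V+\Lambda)/f^2-W_{IJ}F_I\!\cdot\! F_J$, where
\begin{equation}\label{target}
\mathcal G=d\chi^2+\frac{3u^2+wu^4/2}{f}\,dn^2,\qquad \chi=\sqrt3\,\operatorname{artanh}u .
\end{equation}
For $u<1$ and positive definite $W_{IJ}$, this is an ordinary Einstein--Maxwell--scalar theory. It has no ghosts, and all its characteristics are null cones of $g_{\mu\nu}$.

We look for solutions with constant $n$ and
\begin{equation}\label{ansatz}
\varphi_I=u(r)\,n_I,\qquad F_I=p_I\sin\theta\,d\theta\wedge d\phi,\qquad p_I=p\,n_I .
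\end{equation}
The Maxwell equations hold identically. The $w$ term does not contribute, since it is quadratic in $\varphi_{[I}\nabla\varphi_{J]}=0$. With $P=W_{IJ}p_Ip_J$, the $tt$, $rr$ and $\theta\theta$ Einstein equations for the metric \eqref{metric} are equivalent to
\begin{align}
f''&=-6u'^2,\label{E1}\\
V+\frac{P}{r^4}&=f(\rho+\Lambda)-\Lambda-\Big(\frac{A'}{2}+\frac{2A}{r}\Big)f'+3Au'^2,\label{E2}\\
\frac{4P}{r^4}&=-fr\rho'+\Big(A'-\frac{2A}{r}\Big)f'.\label{E3}
\end{align}
Where $u'\neq0$, the component of the scalar equation along $n$ follows from these by the Bianchi identity. The other components require
\begin{equation}\label{trans}
\delta\varphi_I\,\partial_I\big(V+W_{JK}B_JB_K\big)=0\quad\text{for all }\delta\varphi\perp n,
\end{equation}
where $B_I=p_I/r^2$ is held fixed in the derivative.

\subsection{Reconstruction of the matter sector}

Equation \eqref{E1} is solved by
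\begin{equation}\label{profile}
u=\frac cr=\epsilon x,\qquad c=\epsilon q,\qquad 0<\epsilon<1 .
\end{equation}
Using Eq.~\eqref{rho}, the other two equations become
\begin{equation}\label{VP}
V+\frac P{r^4}=\rho-\frac{c^2}{r^4},\qquad
P=\frac{f\,q^2}{(1+x)^5}-c^2\Big(A-\frac{rA'}2\Big).
\end{equation}
The cosmological constant cancels from both. Let us define
\begin{equation}
\eta(x)=\frac1{(1+x)^4},\qquad
j(x)=-\frac1{(1+x)^5}+\frac{\epsilon^2}{2}\Big[\frac{1-x}{(1+x)^5}-1\Big].
\end{equation}
Inserting $A$ into Eq.~\eqref{VP} gives
\begin{equation}\label{single}
V=-\frac{x^5}{q^2}\Big[j(x)+\frac{3\epsilon^2M}{q}\Big],\qquad
\frac P{q^2}=\eta(x)-\epsilon^2+x\Big[j(x)+\frac{3\epsilon^2M}{q}\Big].
\end{equation}
We choose $p=\sqrt{1-\epsilon^2}\,q$, so that $P/p^2\to1$ at infinity.

For $N=1$ there is no transverse equation. Setting $x=\varphi/\epsilon$ and $W=P/p^2$ in Eq.~\eqref{single}, we obtain rational functions $V(\varphi)$ and $W(\varphi)$ for which the metric \eqref{metric} is an exact solution. We call this the \emph{one-field model}. As $\epsilon\to0$ at fixed $x$ it reduces to Eq.~\eqref{old}. The metric is the same for every $\epsilon$.

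\subsection{A single action for the whole family}

The one-field model contains $M$ and $q$. We now encode them in the direction $n$. Let $\mathcal S$ be any compact set of pairs $(M,q)$ with positive entries, and take $N=5$. Choose positive constants $k_1,\dots,k_4$ small enough that
\begin{equation}\label{n}
n=\Big(k_1,\ k_2q,\ \frac{k_3}{q^2},\ \frac{k_4M}{q^3},\ n_5\Big)
\end{equation}
can be completed to a unit vector with $n_5>0$ throughout $\mathcal S$. The linear functions
\begin{equation}
X=\frac{\varphi_1}{\epsilon k_1},\qquad Z=\frac{\varphi_3}{\epsilon k_3},\qquad Z_M=\frac{\varphi_4}{\epsilon k_4}
\end{equation}
take the values $x$, $x/q^2$ and $xM/q^3$ on the configuration \eqref{ansatz}, \eqref{profile}. With $\lambda=j(X)Z+3\epsilon^2Z_M$, we define
\begin{align}
V&=-\frac{\lambda u^4}{\epsilon^4}+\frac12\eta_x(X)X^2Z\Big(\frac{u^2}{\epsilon^2}-X^2\Big),\label{V5}\\
W_{IJ}&=\frac{\eta(X)-\epsilon^2}{1-\epsilon^2}\,\delta_{IJ}
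+\frac{\lambda\,\delta_{I2}\delta_{J2}}{(1-\epsilon^2)k_2^2}
+w\,(u^2\delta_{IJ}-\varphi_I\varphi_J).\label{W5}
\end{align}
We call this the \emph{five-field model}. Its couplings are rational, contain neither $M$ nor $q$, and are analytic at the vacuum $\varphi=0$, where $W_{IJ}=\delta_{IJ}$ and $V=O(u^5)$.

\begin{theorem}\label{thm1}
For every $(M,q)\in\mathcal S$, every $\Lambda$ and every $w$, the metric \eqref{metric} and the fields \eqref{ansatz}, \eqref{profile}, \eqref{n}, with $p=\sqrt{1-\epsilon^2}\,q$, solve the five-field model.
\end{theorem}

\emph{Proof.} On the configuration we have $\lambda=x(j+3\epsilon^2M/q)/q^2$, $u=\epsilon X$ and $(p_2)^2=(1-\epsilon^2)k_2^2q^4$. Hence $V$ and $P$ take the values \eqref{single}, and Eqs.~\eqref{E1}--\eqref{E3} hold. At fixed $B_I=p_I/r^2$ and arbitrary $\varphi$,
\begin{align}
V+W_{IJ}B_IB_J={}&\lambda\Big(x^4-\frac{u^4}{\epsilon^4}\Big)+w\big[u^2B_IB_I-(\varphi_IB_I)^2\big]\nonumber\\
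&+\frac{x^4}{q^2}\big[\eta(X)-\epsilon^2\big]+\frac12\eta_x(X)X^2Z\Big(\frac{u^2}{\epsilon^2}-X^2\Big).
\end{align}
A transverse variation leaves $u$ unchanged to first order. The first term is then stationary, because its bracket vanishes. The second is stationary because it vanishes quadratically. The last two change by $\pm\eta_x x^4\delta X/q^2$ and cancel. This proves Eq.~\eqref{trans}. \hfill$\square$

All these solutions approach the same vacuum. They are distinguished by their mass and their conserved charges $p_I$.

\section{Linear stability}\label{sec:stab}

From now on $\Lambda=0$. A \emph{growing mode} is a solution of the linearized equations that is proportional to $e^{st}$ with $\operatorname{Re}s>0$, is smooth across the future horizon, and decays exponentially as $r\to\infty$ at fixed $t$. We assume that
\begin{equation}\label{hyp}
\epsilon^2=\frac1{200},\quad \frac1{25}\le Q\le\frac{48}{31},
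\qquad\text{or}\qquad
\epsilon^2\le\frac1{200},\quad 8\epsilon^2\le Q\le\frac{162}{181}.
\end{equation}
Every $Q\in(0,48/31]$ satisfies this for some $\epsilon$.

\begin{theorem}\label{thm2}
Under condition \eqref{hyp}, the one-field model has $W>0$ on $r\ge r_h$, and all its growing modes are pure gauge. If \eqref{hyp} holds throughout $\mathcal S$ with one value of $\epsilon$, then for all sufficiently large $w$ the same is true of the five-field model, for every $(M,q)\in\mathcal S$.
\end{theorem}

The proof occupies the rest of this section. We treat each multipole $\ell$ separately, with both parities together, and put $L=\ell(\ell+1)$.

\subsection{Canonical energy}

We work in the Einstein frame. The areal radius is $R=\sqrt{r^2-c^2}$, the lapse is $\alpha_0=\sqrt{fA}$, and
\begin{equation}
R'=f^{-1/2},\qquad g^{RR}=\mathcal A=\frac{A}{f^2},\qquad R^2\chi'=-\sqrt3\,c .
\end{equation}
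The canonical energy $\mathcal E$ is the quadratic part of the Hamiltonian, evaluated on a solution of the linearized constraints. It is conserved and gauge invariant up to boundary terms \cite{HW,Keir}. The background momenta vanish, so $\mathcal E=\mathcal K+\mathcal U$, where $\mathcal K$ contains only momenta and $\mathcal U$ only configuration variables \cite{PW}.

We first fix the gauge of a growing mode at the horizon, as in Ref.~\cite{HW}. Let $\bar t$ be advanced time. Since $\operatorname{Re}s>0$, a smooth gauge transformation removes $\delta g_{\bar tA}$ and the angular trace of $\delta g$ on the horizon. The linearized Raychaudhuri equation then gives $\delta g_{\bar t\bar t}=0$ there. In the static orthonormal frame the metric perturbation is now $O(A^{\mu})$, with $\mu=\operatorname{Re}s/A'(r_h)>0$, and its angular trace is $O(A^{1+\mu})$.

Thus $\mathcal E$ is finite and has no flux through either boundary. For the real part of the mode it tends to zero as $t\to-\infty$. Hence $\mathcal E=0$, and it suffices to show that $\mathcal E>0$ unless the data are pure gauge.

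\emph{Kinetic part.} A change of slicing $t\to t+\tau$ affects only the momenta. We use it to remove the angular trace of the extrinsic curvature $\delta K_{ij}$, which is the polar slicing of Ref.~\cite{BP}. This requires
\begin{equation}
\frac{2rA}{f}\,\tau'-L\tau=\text{source},
\end{equation}
where the source is $O(A^\mu)$ at the horizon and exponentially small at infinity. Integrating inward from infinity, we obtain a solution that vanishes at the horizon as a positive power of $A$, apart from a harmless constant when $\ell=0$. In this slicing,
\begin{equation}\label{kin}
\delta K_{ij}\delta K^{ij}-(\delta K)^2=2|\delta K_{\hat RA}|^2+|\delta\mathring K_{AB}|^2,
\end{equation}
where the ring denotes the trace-free angular part. The matter momenta contribute squares weighted by $\mathcal G$ and $W$. Therefore $\mathcal K\ge0$ whenever $W>0$.

\emph{Potential part.} We use spatial diffeomorphisms to write the spatial metric as
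\begin{equation}
\mathcal N^2dR^2+\gamma_{AB}(dx^A+S^AdR)(dx^B+S^BdR),\qquad \sqrt\gamma=R^2\sin\theta,
\end{equation}
with $S^A$ divergence free. For $\ell=0$ this is an algebraic condition. For $\ell\ge1$, the potential $\omega$ of the angular gauge vector must solve
\begin{equation}
\partial_R\omega+\frac{L\,\omega}{2R\mathcal A}=\text{source},
\end{equation}
with a source that behaves as before. Integrating outward from the horizon gives $\omega=O(A^{1+\mu})$ there and $\omega=O(R^{-L/2})$ at infinity. For $\ell=1$ the tail is a translation. In all cases the metric and scalar perturbations are $O(R^{-2})$, so neither gauge change produces a boundary term.

The spheres of constant $R$ have mean curvature $2/(R\mathcal N)$. Let $\mathring k$ be their shear, $\nabla$ their gradient and $\langle\cdot\rangle$ the angular average. Define $m$ by $\langle\mathcal N^{-2}\rangle=1-2m/R$. The Gauss equation and the Gauss--Bonnet theorem give \cite{Geroch}
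\begin{equation}
\langle{}^{(3)}\mathcal R\rangle=\frac{4\,\partial_Rm}{R^2}-\big\langle|\mathring k|^2+2|\nabla\ln\mathcal N|^2\big\rangle .
\end{equation}
The perturbation of the lapse multiplies a constraint and may be chosen freely. We choose it so that the product of the lapse and $\mathcal N$ keeps its background value $\varpi(R)=f^{3/2}$. Up to a boundary term linear in $m$, the potential Hamiltonian is
\begin{align}\label{Hpot}
\int\varpi\,dR\,\Big\{-\partial_Rm+\frac{R^2}2\Big\langle
&\mathcal N^{-2}|(\partial_R-S^A\partial_A)\varphi|_{\mathcal G}^2+|\nabla\varphi|_{\mathcal G}^2+\frac V{f(\varphi)^2}\nonumber\\
&+W_{IJ}\mathbf B_I\!\cdot\!\mathbf B_J+|\nabla\ln\mathcal N|^2+\tfrac12|\mathring k|^2\Big\rangle\Big\}.
\end{align}
The background is a critical point of this functional, and $\mathcal U$ is its quadratic part.

\subsection{Reduced quadratic form}

Consider first the one-field model. We write $\delta\chi=\psi$, $\mathcal N^{-2}=\mathcal A(1+2y)$, and $(p/R^2)(1+b)$ for the normal magnetic field. Harmonics are normalized to unit mean square. For $\ell\ge1$, the constraint $\operatorname{div}\mathbf B=0$ implies
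\begin{equation}
\langle|\mathbf B_{\rm tan}|^2\rangle\ge\frac{p^2\mathcal A\,(\partial_Rb)^2}{LR^2}.
\end{equation}
For $\ell=0$ we have $b=0$, and all terms containing $b$ are to be omitted. The shift $S^A$ drops out of the scalar term at second order, because it is divergence free. Discarding the shear and setting $U=V/f^2+P/R^4$, we find
\begin{align}\label{Q1}
2\mathcal U\ge\int_{r_h}^\infty dr\,\Big\{&R^2A\,(\psi'^2+4y\chi'\psi')+fL(\psi^2+y^2)+\tfrac12fR^2U_{\chi\chi}\psi^2\nonumber\\
&+\frac{2P_\chi\psi b+Pb^2}{r^2}+\frac{AP}{L}b'^2\Big\}.
\end{align}

The background scalar equation reads $U_\chi/2=(R^2A\chi')'/(fR^2)=-\sqrt3\,c\,r^2A'/R^4$. Its radial derivative gives
\begin{equation}
\tfrac12U_{\chi\chi}\chi'^2=\frac{3c^2}{R^2}\Big(\frac{r^2A'}{R^4}\Big)'+\frac{2rP'}{R^6}.
\end{equation}
We now substitute $\psi=\sqrt3\,c\,v/r$ and introduce
\begin{equation}
a=rA',\qquad D=rP',\qquad Y=f\,(r^2A''+2a)+2u^2A-(3+u^2)a .
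\end{equation}
After one integration by parts, Eq.~\eqref{Q1} becomes
\begin{align}\label{Q2}
2\mathcal U\ge\int dr\,\Big\{&3c^2fAv'^2+\frac{[2fD+3c^2(fL+Y)]v^2-2fDvb+Pb^2}{r^2}+\frac{AP}Lb'^2\nonumber\\
&+fLy^2-\frac{12c^2A}{r}\,y\Big(v'-\frac vr\Big)\Big\}.
\end{align}

\subsection{Positivity}

We set $q=1$. Condition \eqref{hyp} then says that $r_h\ge1$, $c^2\le1/200$ and $2c^2M\le1/4$, with $c^2=1/200$ if $r_h<2$. Let $z=r/(1+r)$ and $\sigma=r^2\rho=z^2(1-z)^2$. Equation \eqref{rho} gives $a+A=1-\sigma$, and $r(1-A)$ increases from $r_h$ to $2M$. Hence, outside the horizon,
\begin{equation}\label{basic}
\sigma\le\frac1{16},\qquad r\sigma\le\frac{27}{256},\qquad
\frac1r-\sigma\le a\le\min\Big(1-\sigma,\frac{2M}{r}\Big).
\end{equation}
Moreover, $r^2A''+2a=-r\sigma'\ge0$ for $r\ge1$. Since $u^2\le1/200$, it follows that $Y\ge-3.03\,fa$.

\emph{Elimination of $y$.} For $\ell\ge1$ we complete the square in $y$ and use $L\ge2$. The second line of Eq.~\eqref{Q2} is then at least
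\begin{equation}
-\frac{36c^2u^2A^2}{f}\Big(v'^2+\frac{v^2}{r^2}\Big)\ge-0.07\cdot3c^2fA\Big(v'^2+\frac{v^2}{r^2}\Big).
\end{equation}
Therefore
\begin{equation}\label{Q3}
2\mathcal U\ge\int dr\,\Big\{\frac{f(\Gamma_Lv^2-2Dvb)+Pb^2}{r^2}+\frac{AP}Lb'^2\Big\},\qquad
\Gamma_L=2D+3c^2(L-3.03a-0.07A).
\end{equation}
For $\ell=0$, the linearized Hamiltonian constraint says that $\varpi(\delta m-R^2\mathcal A\,\partial_R\chi\,\psi)$ is constant. The constant vanishes by the decay at infinity, so $y=3u^2v$. The second line of Eq.~\eqref{Q2} is then at least $-9c^2u^2Av'^2$, and
\begin{equation}\label{Q0}
2\mathcal U\ge\int dr\,f\,(2D-9.09\,c^2a)\frac{v^2}{r^2}.
\end{equation}

\emph{Bounds on the coupling.} From Eq.~\eqref{VP},
\begin{equation}\label{PD}
P=z^5-c^2\Big[1-\sigma(1-z)-\frac{3a}2\Big],\qquad
D=D_0-c^2\Big[\frac{3a}2+\sigma(1+z-5z^2)\Big],
\end{equation}
where $D_0=5z^5(1-z)=5z^6/r$. The last bracket is at least $3/(2r)-9\sigma/2>0$, so $D\le D_0$. We put $\kappa=D/P$ and consider two regions.

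(I) Let $r_h\le r\le2$, so that $1/2\le z\le2/3$. This region matters only if $r_h<2$, and then $c^2=1/200$. Here $D_0\ge5/64$ and the last bracket in Eq.~\eqref{PD} is at most $3/2$. Thus $D>0.07=14c^2$. Using $a\ge(1-z)/z-\sigma$, we also find
\begin{align}
\frac{5(1-z)P-D}{c^2}&=\frac{3a}2(6-5z)-5(1-z)+\sigma(6-9z)\nonumber\\
&\ge(1-z)\Big(\frac9z-\frac{25}2\Big)-\sigma\Big(3+\frac{3z}2\Big)\ge\frac13-\frac14>0 .
\end{align}
Hence $P>0$ and $\kappa\le5(1-z)$.

(II) Let $r\ge2$. Then $P\ge z^5-c^2\ge0.962\,z^5$, so
\begin{equation}
\kappa\le5.2\,(1-z)<1.74 .
\end{equation}
On $[2,50]$ the function $D_0$ takes its minimum at an endpoint, and $D_0>0.088>17c^2$. For $r\ge50$ we have $rD_0>4.4$ and $rc^2a\le1/4$. In both cases $D_0\ge17c^2a$. Since $1+z-5z^2<0$ in this region, $D\ge D_0-3c^2a/2\ge\frac{31}{34}D_0$.

In both regions, therefore,
\begin{equation}\label{Dbounds}
P>0,\qquad D\ge14c^2a,\qquad D\ge\frac{0.07}{r}.
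\end{equation}
This proves $W>0$. It also settles $\ell=0$, because the bracket in Eq.~\eqref{Q0} exceeds $D$. For $\ell\ge1$, the inequalities $A\le1-a$ and $a\le1$ give
\begin{equation}\label{Gamma}
\Gamma_L\ge2D-3.09\,c^2a\ge\tfrac74D .
\end{equation}

\emph{Multipoles $\ell\ge2$.} As $f<1$, it is enough to show $\Gamma_L>D^2/P=\kappa D$. In region II this follows from Eq.~\eqref{Gamma}. In region I, with $(\cdot)_+$ denoting the positive part,
\begin{equation}
(\kappa-2)D\le5z^5(1-z)(3-5z)_+\le\frac5{128}<0.04,\qquad
\Gamma_L-2D\ge\frac{3\,(6-3.03)}{200}>0.044 .
\end{equation}
We used that $z^5(1-z)(3-5z)$ decreases on $[1/2,3/5]$. The term $3c^2L$, which is the angular gradient energy of the scalar, is what removes the instability of Sec.~\ref{sec:geo}.

\emph{The dipole.} Expanding $\int AP\,(b'+b/r)^2dr\ge0$ and integrating by parts yields
\begin{equation}
\int APb'^2\,dr\ge\int P\,\big[a+(\kappa-2)A\big]\frac{b^2}{r^2}\,dr .
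\end{equation}
In Eq.~\eqref{Q3} we may thus drop the $b'^2$ term and replace $P$ by $P_1=P\,[1+\frac12a+\frac12(\kappa-2)A]$. By Eq.~\eqref{Gamma}, we need $P_1>4D/7$. In region I we have $a\ge1/z-17/16$, and
\begin{align}
\frac{P_1}P-\frac{4\kappa}7&=\frac a2-\frac17-(\kappa-2)\Big(\frac47-\frac A2\Big)\nonumber\\
&\ge\frac1{2z}-\frac{17}{32}-\frac17-\frac47(3-5z)_+\ge\frac9{224}.
\end{align}
The last expression in $z$ increases on $[1/2,3/5]$ and exceeds $0.07$ on $[3/5,2/3]$, so its minimum is at $z=1/2$. In region II we have $a\ge0.89/r\ge0.17\kappa$, and
\begin{equation}
\frac{P_1}P-\frac{4\kappa}7=\frac a2+(1-A)\Big(1-\frac\kappa2\Big)-\frac\kappa{14}\ge0.01\,\kappa .
\end{equation}

These inequalities have room to spare. In region II, both $P$ and $P_1$ exceed $(\frac47+0.003)D$, and region I is compact. We may therefore replace $P_1$ by $(1-\vartheta)P+\vartheta P_1$ for some $\vartheta<1$. Together with $D\ge0.07/r$, this gives a constant $\delta>0$ such that, for all $\ell$,
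\begin{equation}\label{coercive}
2\mathcal U\ge\delta\int_{r_h}^\infty\frac{v^2+b^2}{r^3}\,dr ,
\end{equation}
\emph{even if the tangential magnetic energy is multiplied by $\vartheta$}. Both constants can be chosen uniformly on compact parameter sets.

Now let $\mathcal E=0$, so that $\mathcal K=\mathcal U=0$. Then $v=b=0$, and the discarded squares give $y=0$, $\mathbf B_{\rm tan}=0$ and $\mathring k=0$. The last condition says that $\partial_R\delta\gamma_{AB}$ is the Lie derivative of the sphere metric along $S^A$. As $\delta\gamma_{AB}$ vanishes at the horizon, it is pure gauge. By Eq.~\eqref{kin}, all momenta vanish except possibly $\delta K_{RR}$, and the radial momentum constraint removes this one too. The mode is pure gauge, which proves Theorem~\ref{thm2} for the one-field model.

\subsection{Transverse perturbations}

We turn to the five-field model. Below, $C$ and $\delta'$ denote positive constants that are uniform on $\mathcal S$ and independent of $\ell$ and $w$.

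On the solutions, the $w$-independent part of $W_{IJ}$ is $\delta_{IJ}+O(u)$, and its $nn$ component $P/p^2$ is bounded below by a positive constant. For a vector $\xi=\xi_\parallel n+\xi_\perp$ and large $w$,
\begin{equation}\label{Wpos}
W_{IJ}\xi_I\xi_J\ge\frac P{p^2}\xi_\parallel^2-2Cu|\xi_\parallel||\xi_\perp|+(1-Cu+wu^2)|\xi_\perp|^2
\ge\vartheta\frac P{p^2}\xi_\parallel^2+\frac12|\xi_\perp|^2 .
\end{equation}
Thus $W>0$ and $\mathcal K\ge0$. The tangential magnetic energy is at least $\vartheta$ times its one-field value, which Eq.~\eqref{coercive} allows.

Let $\nu=\delta n$, and write the normal magnetic field as $(p/R^2)[(1+b)n+b_\perp]$ with $b_\perp\perp n$. The remaining terms of Eq.~\eqref{Hpot} that contain neither $\nu$ nor $b_\perp$ are those of the one-field model. By Eqs.~\eqref{target} and \eqref{W5}, the new terms in $2\mathcal U$ are
\begin{equation}\label{new}
\int dr\,\Big\{\Big(3c^2+\frac{wc^4}{2r^2}\Big)\Big(A|\nu'|^2+\frac{L|\nu|^2}{r^2}\Big)
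+\frac{p^2|b_\perp|^2}{r^2}+\frac{wc^2p^2}{r^4}|b_\perp-\nu|^2+\Xi\Big\}.
\end{equation}
The remainder $\Xi$ comes from $V=O(u^5)$ and from the $O(u)$ part of $W$. It does not depend on $w$, and it satisfies
\begin{align}
|\Xi|&\le\frac C{r^3}\big(|\nu|+|b_\perp|\big)\big(|v|+|b|+|\nu|+|b_\perp|\big)\nonumber\\
&\le\frac\delta2\,\frac{v^2+b^2}{r^3}+C\,\frac{|\nu|^2+|b_\perp|^2}{r^3},
\end{align}
with a larger $C$ in the second line.

For $\ell\ge1$, the explicit terms in Eq.~\eqref{new} are at least $\delta'(r^{-2}+wr^{-4})(|\nu|^2+|b_\perp|^2)$. For $\ell=0$ we have $b_\perp=0$, and expanding $\int A\,|\nu'-\nu/2r|^2dr\ge0$ gives
\begin{equation}
\int A|\nu'|^2dr\ge\int\Big(\frac A4-\frac a2\Big)\frac{|\nu|^2}{r^2}\,dr\ge\int\Big(\frac1{4r^2}-\frac C{r^3}\Big)|\nu|^2dr .
\end{equation}
In both cases, adding Eq.~\eqref{coercive}, we obtain
\begin{equation}
2\mathcal U\ge\int dr\,\Big\{\frac\delta2\,\frac{v^2+b^2}{r^3}
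+\Big(\frac{\delta'}{r^2}-\frac C{r^3}+\frac{\delta'w}{r^4}\Big)\big(|\nu|^2+|b_\perp|^2\big)\Big\}.
\end{equation}
The second bracket is positive for all $r$ once $4\delta'^2w>C^2$. Hence $\mathcal E=0$ forces $v=b=\nu=b_\perp=0$, and the mode is pure gauge as before. This completes the proof of Theorem~\ref{thm2}. \hfill$\square$

The exteriors, together with the vacuum, sweep out a compact set in field space. Outside a neighborhood of that set, $V$ and $W$ can be cut off so that they are smooth, with $W>0$, on the whole ball $u<1$. This changes neither the exterior solutions nor their stability.

\section{Black hole shadow and thermodynamics}\label{sec:thermo}

In the NED source, Eq.~\eqref{speed} shows that one photon polarization does not follow the null geodesics of the metric. In the theory \eqref{action} both polarizations do. The geodesic shadow computed in Ref.~\cite{Junior} therefore applies to all light, and its $2\sigma$ bound $Q<1.48$ lies inside the range of Theorem~\ref{thm2}. Since $f=1+O(r^{-2})$, the shadow, the mass $M$ and the temperature $T=A'(r_h)/4\pi$ are the same in the Einstein frame.

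In the five-field model, varying $q$ no longer changes the theory, so the first law must hold with the actual charges. This provides an independent check of the construction. The Wald entropy \cite{Wald} and the magnetic potentials are
\begin{equation}
S=\pi(r_h^2-c^2),\qquad \Phi_I=\int_{r_h}^\infty W_{IJ}\,p_J\,\frac{dr}{r^2}.
\end{equation}
The mass is homogeneous of degree one in $(r_h,q)$, and $\partial M/\partial r_h=2\pi r_hT$. Consequently $dM=T\,dS+(M-2TS)\,dq/q$.

On the other hand, $p_2/q^2$ is constant and $p^2=(1-\epsilon^2)q^2$. Equation \eqref{W5} then gives
\begin{equation}
W_{IJ}\,p_I\,dp_J=\big[2P-q^2(\eta-\epsilon^2)\big]\frac{dq}q .
\end{equation}
Equation \eqref{E3} can be written as $4P/r^2=2f-[fr(2A-a)]'$. Integrating this relation and Eq.~\eqref{rho}, we find
\begin{equation}
\int_{r_h}^\infty\frac{2P}{r^2}\,dr=3M-r_h-\frac{c^2}{r_h}-2TS,\qquad
\int_{r_h}^\infty\frac{q^2(\eta-\epsilon^2)}{r^2}\,dr=2M-r_h-\frac{c^2}{r_h}.
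\end{equation}
The difference is $M-2TS$. Therefore
\begin{equation}
dM=T\,dS+\Phi_I\,dp_I .
\end{equation}

\section{Conclusion}\label{sec:concl}

We have given the deformed black hole an exact source in which every field propagates, without ghosts and at the speed of light. In the five-field model the action contains neither the mass nor the deformation scale. We proved mode stability in all multipoles up to $q/M=48/31$, whereas the earlier source is unstable above $1500/1321$.

Some limitations remain. The couplings are reconstructed rather than derived from a microscopic theory. The deformed metrics are those solutions of the five-field model whose charges are related to $(M,q)$ by Eq.~\eqref{n}; we have not classified its other solutions. Theorem~\ref{thm2} concerns growing modes in the exterior at $\Lambda=0$. It says nothing about nonlinear stability or about the interior, where $f$ vanishes at $r=\epsilon q<r_h$. Finally, we do not claim that $48/31$ is optimal, and stability for $48/31<q/M<6$ remains open. Extending the estimates to that range and to anti-de Sitter asymptotics, where Theorem~\ref{thm1} already supplies the solutions, is a natural next step.

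\end{document}
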